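\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Markov dualities for open ASEP and smooth Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuan \cite{K} found a self--duality function for a multi--species ASEP with one open boundary, in the case where the particles carry the labels $\pm1$. We extend this result in four directions:

(1) We give an explicit self--duality function for any number of species.

(2) We classify all bond--by--bond dualities of the same shape, namely an indicator times powers of the jump rates. For closed boundaries they are indexed by smooth Schubert varieties of type $A$. For one open boundary they are indexed by signed permutations whose Schubert varieties are smooth in both types $B$ and $C$.

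(3) Every such duality of the open process survives the addition of a second open boundary, once the currents through that boundary are suitably weighted. For the usual open ASEP on a segment, this expresses the $q$--moments of the current at $d$ distinct sites through a system of $d$ particles, for all positive reservoir rates. The duality of Barraquand and Corwin \cite{BC} for these moments requires Liggett's condition.

(4) We extend (1) and (3) to a multi--species \textit{braided} ASEP with open boundaries and $m$ particles per site. The resulting formula contains all three duality functions of \cite{K}.
\end{abstract}

\section{Statement of Results}

\subsection{Description of models}

\subsubsection{Multi--species ASEP with boundaries}
A configuration $\eta\in\mathbb{Z}^L$ assigns an integer label $\eta(x)$ to each site $x\in\{1,\ldots,L\}$, with $0$ standing for a hole. Fix parameters $q,Q,R>0$ and speeds $v_0,\ldots,v_L\geq0$. For $1\leq i<L$ and $k>l$, the labels at the sites $i,i+1$ are exchanged according to
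$$
l\ k\rightarrow k\ l \text{ with rate } v_i,\qquad k\ l\rightarrow l\ k\text{ with rate } v_iq .
$$
At the two ends, labels change sign. For $k>0$,
\begin{align*}
&\text{at site } 1: && k\rightarrow-k\text{ with rate }v_0, && -k\rightarrow k\text{ with rate }v_0Q,\\
&\text{at site } L: && -k\rightarrow k\text{ with rate }v_L, && k\rightarrow -k\text{ with rate }v_LR.
\end{align*}
We regard the ends as bonds $0$ and $L$, and write the generator as $\sum_{i=0}^Lv_i\cL_i$. The process is called \textit{closed} if $v_0=v_L=0$, \textit{open} if $v_L=0$, and \textit{two--sided} in general. The open process is the one studied in \cite{Buf,K}. For it we also allow $L=\infty$, with bounded speeds. In the two--sided process, let $J_k(t)$ be the net increase in the number of labels $k$ caused by bond $L$ up to time $t$.

As is usual for signed permutations, we \textit{unfold} a configuration to the sites $1-L,\ldots,L$ by setting
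$$
\eta(1-x)=-\eta(x).
$$
For an unfolded site $x$ and $k\geq 1$, let $N^k_x(\eta)$ be the number of labels $\geq k$ strictly to the right of $x$ in the unfolded configuration.

\subsubsection{Multi--species braided ASEP with boundaries}
Now let $q,Q,R\in(0,1]$, and let each site hold a multiset of $m$ labels, holes included. Split the site $x$ into the \textit{slots} $m(x-1)+1,\ldots,mx$. On configurations of the $mL$ slots, the matrices $T_i=I+\cL_i$ are stochastic. Put
\begin{align*}
\Sigma_x&=(T_pT_{p+1}\cdots T_{p+m-1})(T_{p-1}T_p\cdots T_{p+m-2})\cdots(T_{p-m+1}\cdots T_p),\qquad p=mx,\quad 1\leq x<L,\\
\Sigma_0&=(T_0T_1\cdots T_{m-1})(T_0T_1\cdots T_{m-2})\cdots(T_0),
\end{align*}
and obtain $\Sigma_L$ from $\Sigma_0$ by replacing each $T_i$ with $T_{mL-i}$. At rate $v_x$, the process makes the following move.
\begin{itemize}
\item The labels of each site are placed in its slots at random, with probability proportional to $q^{-\mathrm{inv}}$. Here $\mathrm{inv}$ counts the pairs of slots in the site whose larger label is on the left.
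\item The stochastic matrix $\Sigma_x$ is applied.
\item The order within each site is forgotten.
\end{itemize}
For $m=1$ this is the previous model. For closed boundaries and labels in $\{0,1\}$ it is the braided ASEP of \cite{K}, whose $q^2$ is our $q$. The bulk products come from the fused Hecke algebra of \cite{CP}; see \cite{He} for fusion at a boundary in a colored vertex model.

Let $\eta_x^k$ be the number of labels $k$ at site $x$, and define $\eta_x^{\geq k}$ and $\eta_x^{>k}$ in the same way. Unfolding now means $\eta_{1-x}^k=\eta_x^{-k}$. The definitions of $N_x^k$ and $J_k$ are unchanged.

\subsection{Markov duality}

\begin{definition}
A process is \textit{self--dual} with respect to $D$ if $\mathbb{E}_\eta[D(\eta(t),\xi)]=\mathbb{E}_\xi[D(\eta,\xi(t))]$ for all $\eta,\xi$ and $t\geq0$. For the closed or open process with $L<\infty$, we call $D$ a \textit{local duality} (compare \cite{CdGW}) if
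$$
\cL_iD=D\cL_i^T
$$
for every bond $i$ of the process. Equivalently, $D$ is a self--duality function for every choice of speeds. A \textit{monomial duality} is a function of the form
$$
D(\eta,\xi)=C(\eta,\xi)\,q^{a(\eta,\xi)}Q^{a'(\eta,\xi)},
$$
with $C\geq 0$ and $a,a'\in\mathbb{R}$ independent of $q$ and $Q$, which is a local duality for all $q,Q\in(0,1)$.
\end{definition}

\subsection{Main Theorems}

\subsubsection{Any number of species}
Suppose that $\xi$ has $d$ nonzero labels. Its unfolding then has $d$ positive labels $k_1,\ldots,k_d$, located at sites $x_1,\ldots,x_d$. We call these the \textit{dual particles}. Put
$$
b(\xi)=\#\{j:x_j\leq0\},\qquad c(\xi)=\#\{j\leq j':x_j+x_{j'}\leq0\},
$$
and
\begin{equation}\label{D}
D(\eta,\xi)=Q^{b(\xi)}q^{-c(\xi)}\prod_{j=1}^d1_{\{\eta(x_j)\geq k_j\}}\,q^{-x_j-N^{k_j}_{x_j}(\eta)}.
\end{equation}

\begin{theorem}\label{OPEN}
For all $q,Q>0$ and any number of species, the open ASEP is self--dual with respect to \eqref{D}. For $L<\infty$ the duality is local. For $L=\infty$ it holds whenever $\eta$ has finitely many positive labels and $\xi$ has finitely many nonzero labels on $\{1,2,\ldots\}$.
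\end{theorem}

For labels in $\{-1,0,1\}$ this is Theorem 1.3 of \cite{K}, up to a conserved factor, a shift of the lattice, and the replacement of $q,Q$ by $q^2,Q^2$. (The term $2\overleftarrow{N}^{-1}_y(\eta)$ in the arXiv version of that theorem should carry a minus sign, as it does in Example 4 there.) For $v_0=0$ and nonnegative labels we recover the multi--species duality of \cite{KIMRN,BS}, which extends that of \cite{Sch97}. A different self--duality for a single--species open ASEP appears in \cite{KOpen}.

\begin{example}
Let $L=2$, $\eta=(-1,2)$ and $\xi=(1,-1)$, so that $D(\eta,\xi)=0$. Then
$$
\cL_1D(\eta,\xi)=D\big((2,-1),\xi\big)=Qq^{-3},\qquad D\cL_1^T(\eta,\xi)=q\cdot D\big(\eta,(-1,1)\big)=q\cdot Qq^{-4}.
$$
\end{example}

\subsubsection{Classification of monomial dualities}\label{CLASSSEC}
Let $L<\infty$ and view configurations as vectors in $\mathbb{R}^L$. Let $\Phi$ be the root system
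$$
\{\pm(e_y-e_x):x<y\}\ \text{ in the closed case},\qquad\{\pm e_y\pm e_x:x<y\}\cup\{\pm e_x\}\ \text{ in the open case}.
$$
A root is positive if its last nonzero coordinate is positive. Write $s_\gamma$ for the reflection in $\gamma$, and put $q_\gamma=Q$ if $\gamma=\pm e_x$ and $q_\gamma=q$ otherwise. The Weyl group $W$ consists of permutations or of signed permutations. The process stays in a single $W$--orbit, so it suffices to describe the dualities on a product $\Omega\times\Omega'$ of two orbits.

A \textit{plane} is the set $\Psi$ of all roots in the span of two non--proportional roots. Its reflections generate a dihedral group $W_\Psi$ of order $4$, $6$ or $8$.

\begin{definition}
A nonempty set $Z\subseteq\Omega\times\Omega'$ is \textit{admissible} if every $(\eta,\xi)\in Z$ satisfies:
\begin{itemize}
\item[(Z1)] $(w\eta,w\xi)\in Z$ for all $w\in W$;
\item[(Z2)] $(s_\gamma\eta,\xi)\in Z$ for every root $\gamma$ with $\ip{\eta}{\gamma}\ip{\xi}{\gamma}\leq0$;
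\item[(Z3)] for every plane $\Psi$, the number of $u\in W_\Psi$ with $(u\eta,\xi)\in Z$ is $1$, $2$, $4$ or $|W_\Psi|$.
\end{itemize}
\end{definition}

Given any $Z\subseteq \Omega\times\Omega'$, define the \textit{forbidden roots} of a pair and the function $D_Z$ by
\begin{equation}\label{DZ}
F(\eta,\xi)=\{\gamma\in\Phi:\ip{\xi}{\gamma}>0,\ (s_\gamma\eta,\xi)\notin Z\},\qquad
D_Z(\eta,\xi)=1_{\{(\eta,\xi)\in Z\}}\prod_{\gamma\in F(\eta,\xi),\ \gamma<0}q_\gamma .
\end{equation}
Let $\lambda\in\Omega$ and $\mu\in\Omega'$ be the dominant elements. These are the weakly increasing configurations, with nonnegative labels in the open case. Let $W_\lambda,W_\mu$ be their stabilizers, and let $\leq$ be the Bruhat order. Call $w\in W$ \textit{smooth} if its Schubert variety is smooth for $SL_L$ in the closed case, and for both $SO_{2L+1}$ and $Sp_{2L}$ in the open case.

\begin{theorem}\label{CLASS}
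Consider the closed or the open ASEP.

(a) Up to a monomial factor independent of $(\eta,\xi)$, the nonzero monomial dualities on $\Omega\times\Omega'$ are exactly the functions $D_Z$ with $Z$ admissible. These are local dualities for all $q,Q>0$.

(b) The admissible sets are in bijection with the smooth $w\in W$ that are longest in their double coset $W_\mu wW_\lambda$. The set corresponding to $w$ is
$$
Z=\{(u\lambda,v\mu):u,v\in W,\ v^{-1}u\leq w\}.
$$
\end{theorem}

The function \eqref{D} accounts for at most one admissible set for each pair of orbits, and in general there are many more. Suppose that $W_\lambda$ and $W_\mu$ are trivial. In the closed case we get one duality for each permutation avoiding $3412$ and $4231$, by \cite{LS}. For the open case, let $a_L,b_L,c_L$ count the smooth Schubert varieties of types $A_L,B_L,C_L$, and let $r_L$ count the rationally smooth ones of type $B_L$ (equivalently $C_L$). Richmond and Slofstra \cite{RS} show that $a_L=b_L+c_L-r_L$, and that each of the four sequences is asymptotic to a constant times $(4.38\ldots)^L$. The number of admissible sets therefore lies between $a_L$ and $b_L$, and grows at this rate.

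The link between duality and smoothness appears to be new. The geometric statement (b) is close to the smoothness criteria through root subsystems in \cite{Dy,BB,BP}, and its proof uses \cite{Kum,BB}. The theorem does not cover dualities that are not monomial, such as the orthogonal polynomial dualities of \cite{CFG,FKZ} for closed boundaries.

\begin{example}
Every pair of orbits carries the following duality. Let $Z$ be the $W$--orbit of $(\lambda,\mu)$, that is, the set of pairs with $\ip{\eta}{\gamma}\ip{\xi}{\gamma}\geq0$ for all $\gamma$. It corresponds to the longest element of $W_\mu W_\lambda$, whose Schubert variety is a bundle of flag varieties over a flag variety. Hence $Z$ is admissible. On $Z$, the function $D_Z$ is the product of $q_\gamma$ over the positive roots with $\ip{\eta}{\gamma}<0$ and $\ip{\xi}{\gamma}<0$, which are the common inversions of $\eta$ and $\xi$.
\end{example}

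\begin{example}
Smoothness in one type is not enough. In the open case let $L=2$, $\Omega=\Omega'=\{\pm e_1,\pm e_2\}$ and $Z=\{\eta\neq-\xi\}$. The count in (Z3) is $6$, and the Schubert variety is smooth for $Sp_4$ but not for $SO_5$. Duality across bond $1$ would force $D_Z(-e_1,-e_1)=Q$ to equal $D_Z(-e_2,-e_1)=q$.
\end{example}

\subsubsection{Two open boundaries}

\begin{theorem}\label{TWO}
Consider the two--sided ASEP with any $q,Q,R>0$.

(a) Let $D=D_Z$, where $Z$ is admissible for the open ASEP. There are constants $\theta_k,\theta_k'>0$, independent of the speeds, such that on $\Omega\times\Omega'$
\begin{equation}\label{weighted}
\mathbb{E}_\eta\Big[D(\eta(t),\xi)\prod_{k\geq1}\theta_k^{J_k(t)}\Big]=\mathbb{E}_\xi\Big[D(\eta,\xi(t))\prod_{k\geq1}(\theta_k')^{J_k(t)}\Big].
\end{equation}

(b) For the function \eqref{D}, the identity \eqref{weighted} holds with
\begin{equation}\label{theta}
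\theta_k=q^{d_k},\qquad\theta'_k=QR\,q^{2L-1-d-n_k}.
\end{equation}
Here $d_k$ is the number of labels of $\xi$ with absolute value in $\{1,\ldots,k\}$, and $n_k$ is the number of labels of $\eta$ with absolute value at least $k$, both counted before unfolding.
\end{theorem}

For a single species, Barraquand and Corwin \cite{BC} proved a duality of Feynman--Kac type on a segment, assuming Liggett's condition on the reservoir rates. Sch\"utz \cite{Sch22} found a reverse duality on special parameter manifolds. Theorem \ref{TWO} imposes no relation among the rates. Dualities for current--weighted generators appear on the ring in \cite{Sch15}, and the weights $q^d$ are among those singled out by the Bethe ansatz for the open ASEP \cite{Sim,dGE}.

\begin{example}
Let $\eta$ take only the values $\pm1$, and read $-1$ as a particle and $1$ as an empty site. With unit bulk speeds this is the usual ASEP on a segment. In the customary notation, particles enter and leave on the left at rates $\alpha=v_0$ and $\gamma=v_0Q$, and leave and enter on the right at rates $\beta=v_L$ and $\delta=v_LR$. Let $h_y(t)$ be $J_1(t)$ plus the number of particles to the right of $y$. If $\xi$ has labels $\pm1$ at $y_1<\cdots<y_d$ and holes elsewhere, then
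$$
q^{dJ_1(t)}D(\eta(t),\xi)=C(\xi)\prod_{j=1}^d1_{\{\eta(t)(y_j)=\xi(y_j)\}}\,q^{h_{y_j}(t)},\qquad C(\xi)=Q^{b(\xi)}q^{-c(\xi)-Ld}\prod_{j:\,\xi(y_j)=-1}q^{y_j}.
$$
Summing over the $2^d$ such $\xi$ gives, for all $\alpha,\beta,\gamma,\delta>0$,
$$
\mathbb{E}_\eta\Big[\prod_{j=1}^dq^{h_{y_j}(t)}\Big]=\sum_\xi C(\xi)^{-1}\,\mathbb{E}_\xi\Big[D(\eta,\xi(t))\Big(\frac{\gamma\delta}{\alpha\beta}\,q^{L-1-d}\Big)^{J_1(t)}\Big].
$$
The left side is a $q$--moment of the kind studied in \cite{BC}, and the process on the right has only $d$ particles.
\end{example}

\subsubsection{Braided ASEP}
Put $\{a\}=1+q^{-1}+\cdots+q^{1-a}$ for $a\geq1$ and $\{a\}=0$ for $a\leq0$. Put $\{a\}_n=\{a\}\{a-1\}\cdots\{a-n+1\}$, with $\{a\}_0=1$. Define the dual particles $(x_j,k_j)$ and the numbers $b(\xi),c(\xi)$ as before; several dual particles may now share a site. Let
\begin{equation}\label{Dm}
D^{(m)}(\eta,\xi)=Q^{b(\xi)}q^{-c(\xi)}\prod_{j=1}^dq^{-mx_j-N^{k_j}_{x_j}(\eta)}\times\frac{\prod_{x=1-L}^{L}\prod_{k\geq1}\{\eta_x^{\geq k}-\xi_x^{>k}\}_{\xi_x^k}}{\prod_{x=1}^L\{m\}_{m-\xi_x^0}} .
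\end{equation}

\begin{theorem}\label{BRAID}
For every $m$ and any number of species, the open braided ASEP is self--dual with respect to $D^{(m)}$. This includes $L=\infty$, under the assumptions of Theorem \ref{OPEN}. The two--sided braided ASEP satisfies \eqref{weighted} with $D^{(m)}$, and with $mL$ in place of $L$ in \eqref{theta}.
\end{theorem}

For $m=1$ the function \eqref{Dm} is \eqref{D}. For labels in $\{0,1\}$ it is, up to a conserved factor, the function in Theorem 1.4 of \cite{K}, which goes back to \cite{CGRS}. A case with $m=2$ is worked out in the Appendix.

\section{Background}

\subsection{Framework for Markov duality}\label{SETUP}
The simple roots of $\Phi$ are $\alpha_i=e_{i+1}-e_i$ for $1\leq i<L$, together with $\alpha_0=e_1$ in the open case. Fix one of them, and write $\alpha=\alpha_i$ and $s=s_\alpha$. If $\ip{\eta}{\alpha}\geq0$, then $T_i=I+\cL_i$ acts by
\begin{equation}\label{Hecke}
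T_if(\eta)=f(s\eta),\qquad T_if(s\eta)=q_\alpha f(\eta)+(1-q_\alpha)f(s\eta).
\end{equation}
This is the Hecke algebra action used in \cite{Buf,K}. It is also correct when $s\eta=\eta$.

Given a pair with $\ip{\eta}{\alpha}\geq0$ and $\ip{\xi}{\alpha}\geq0$, the \textit{square} of $D$ at that pair is
$$
(D_{00},D_{01},D_{10},D_{11})=\big(D(\eta,\xi),\,D(\eta,s\xi),\,D(s\eta,\xi),\,D(s\eta,s\xi)\big).
$$

\begin{lemma}\label{square}
We have $\cL_iD=D\cL_i^T$ if and only if every square for $\alpha=\alpha_i$ satisfies
\begin{equation}\label{sq}
D_{01}=D_{10},\qquad D_{11}=q_\alpha D_{00}+(1-q_\alpha)D_{01}.
\end{equation}
\end{lemma}
\begin{proof}
Every pair is a corner of some square. Compare $T_iD$ with $DT_i^T$ using \eqref{Hecke}. The corners $(\eta,\xi)$ and $(s\eta,s\xi)$ each give the first equation. Given the first equation, the other two corners each give the second.
\end{proof}

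Call a square \textit{flat} if it is a multiple of $(1,1,1,1)$, and \textit{diagonal} if it is a multiple of $(1,0,0,q_\alpha)$. Both kinds satisfy \eqref{sq}.

There is a weighted version for bond $L$. Here $\alpha=-e_L$, the reflection is the sign change $\sigma$ at site $L$, and $R$ plays the role of $q_\alpha$. Let $\cL_L^\theta$ be $\cL_L$ with the entries for $-k\rightarrow k$ multiplied by $\theta_k$ and those for $k\rightarrow-k$ by $\theta_k^{-1}$. Expectations weighted by $\prod_k\theta_k^{J_k(t)}$ are given by the exponential of $t(\sum_{i<L}v_i\cL_i+v_L\cL_L^\theta)$. So a local duality $D$ of the open ASEP satisfies \eqref{weighted} as soon as
\begin{equation}\label{right}
\cL_L^\theta D=D(\cL_L^{\theta'})^T.
\end{equation}
Put $\theta_0=\theta_0'=1$, and let $\eta(L)=-k\leq0$ and $\xi(L)=-l\leq0$. The matrix $I+\cL_L^\theta$ acts by \eqref{Hecke} once all values at $\sigma\eta$ are multiplied by $\theta_k$. Hence \eqref{right} holds if every \textit{weighted square}
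\begin{equation}\label{wsq}
(D_{00},\ \theta'_lD_{01},\ \theta_kD_{10},\ \theta_k\theta_l'D_{11})
\end{equation}
is a multiple of $(1,1,1,1)$ or of $(1,0,0,R)$.

\subsection{Weyl groups}\label{WEYL}
We use the following standard facts \cite{Bou,BjB}. A simple reflection $s_\alpha$ changes the sign of no roots other than $\pm\alpha$. For $\gamma>0$, we have $s_\gamma z<z$ exactly when $z^{-1}\gamma<0$. There are $\ell(z)$ such $\gamma$, and these relations generate the Bruhat order. The stabilizer of a dominant vector is generated by simple reflections. The interval $[e,w]$ is a union of $(W_\mu,W_\lambda)$ double cosets exactly when $w$ is longest in its own.

Every plane is $W$--conjugate to one spanned by two simple roots. For a plane $\Psi$ with $\Psi^+=\Psi\cap\Phi^+$, each coset $W_\Psi z$ contains a unique $z_0$ with $z_0^{-1}\Psi^+\subseteq\Phi^+$, which we call its \textit{base point}. For $u\in W_\Psi$ and $\gamma\in\Psi$, we have $s_\gamma uz_0>uz_0$ if and only if $s_\gamma u>u$ in $W_\Psi$.

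An \textit{ideal} will mean a nonempty lower set in the Bruhat order. An ideal of a dihedral group either is an interval $[e,u]$, of size $\max(1,2\ell(u))$, or has two maximal elements and odd size at least $3$. Call an ideal of $W_\Psi$ \textit{good} if its size is $1$, $2$, $4$ or $|W_\Psi|$. With $s,t$ the simple reflections of $W_\Psi$ in either order, the good ideals are
$$
\{e\},\qquad\{e,s\},\qquad\{e,s,t,st\},\qquad W_\Psi.
$$
The remaining ideals are those of odd size at least $3$, and the intervals $[e,sts]$ when $|W_\Psi|=8$.

\subsection{Schubert varieties}
Let $G$ be $SL_L$, $SO_{2L+1}$ or $Sp_{2L}$ over $\mathbb{C}$, and let $\cX_w\subseteq G/B$ be the closure of the cell $BwB/B$. We identify the roots of $G$ with $\Phi$, doubling the roots $\pm e_x$ for $Sp_{2L}$. The following results are needed only for Theorem \ref{CLASS}(b).

\begin{itemize}
\item[(S1)] (Kumar's criterion \cite{Kum}; see also \cite{Bri}.) Let $E_w(z)$ be the restriction of the equivariant class of $\cX_w$ to the fixed point $z\in W$. It is a homogeneous polynomial in the roots of degree $|\Phi^+|-\ell(w)$, it vanishes unless $z\leq w$, and $E_w(z)\equiv E_w(s_\beta z)\pmod\beta$ for every root $\beta$. With a suitable overall sign, $\cX_w$ is smooth at $z\leq w$ if and only if
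$$
E_w(z)=\prod_{\beta>0,\ s_\beta z\not\leq w}\beta .
$$
The variety is always smooth at $w$, and it is smooth if it is smooth at every $z\leq w$.

\item[(S2)] (See \cite{BB}.) Let $\Psi$ be a plane, let $M$ be the Levi subgroup with roots $\Psi$, and let $S$ be the identity component of the center of $M$. For a base point $z_0$, the orbit $Mz_0B/B$ is a connected component of the fixed locus $(G/B)^S$. It is isomorphic to the flag variety of $M$, and it meets the cell of $uz_0$ in the cell of $u\in W_\Psi$. Moreover, the fixed locus of a torus in a smooth variety is smooth \cite{Iv}.

\item[(S3)] (See \cite{BP}.) In type $B_2=C_2$, the Schubert variety of $sts$ is singular when $s$ is the reflection in the short simple root.
\end{itemize}

\section{Proofs}
All of the proofs reduce to Lemma \ref{square}. For Theorem \ref{OPEN}, we compute the squares of \eqref{D} directly.

For Theorem \ref{CLASS}, the main step is to match the forbidden roots of two pairs that differ by one reflection. This is done one plane at a time, and condition (Z3) is what makes it possible. The matching gives both the duality and the hypothesis of Kumar's criterion.

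For Theorem \ref{TWO}, the same matching shows that a weighted sum of the forbidden roots splits into a function of $\eta$ plus a function of $\xi$. The two summands determine $\theta$ and $\theta'$.

For Theorem \ref{BRAID}, we average \eqref{D} over the orderings within each site.

\subsection{Proof of Theorem \ref{OPEN}}
Let $L<\infty$. There are $L-x$ unfolded sites to the right of $x$, so
\begin{equation}\label{D2}
q^{Ld}D(\eta,\xi)=Q^{b(\xi)}q^{-c(\xi)}\prod_{j=1}^d1_{\{\eta(x_j)\geq k_j\}}\,q^{\#\{y>x_j:\ \eta(y)<k_j\}}.
\end{equation}
Note also that $c(\xi)$ counts the pairs $j\leq j'$ for which $x_j$ lies to the left of $1-x_{j'}$.

\begin{lemma}\label{explicit}
Every square of \eqref{D} is flat or diagonal.
\end{lemma}
\begin{proof}
First let $\alpha=\alpha_i$ with $i\geq1$. The reflection exchanges the unfolded sites $p$ and $p+1$, for $p=i$ and for $p=-i$. At the corner $(\eta,\xi)$, both configurations are weakly increasing on each of these two pairs of sites. The number $b$, and the factors in \eqref{D2} of the dual particles at all other sites, are the same at the four corners.

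Consider one pair $p,p+1$. Let $a\leq a'$ be the labels of $\eta$ there. Let $k\leq k'$ be the labels of $\xi$ there, with nonpositive labels replaced by $-\infty$. The sites $y>p+1$ contribute the same total power of $q$ to the dual particles of this pair at all four corners. The rest of the factors of these particles is
$$
\Big(1_{\{a\geq k,\ a'\geq k'\}},\quad1_{\{a\geq k'\}},\quad1_{\{a\geq k'\}},\quad1_{\{a\geq k,\ a'\geq k'\}}\,q^{1_{\{a<k'\}}}\Big).
$$
This equals $(1,1,1,1)$ if $a\geq k'$, in particular if the pair holds no dual particle. Otherwise it is $(1,0,0,q)$ or zero.

The reflection changes the relative order of $x_j$ and $1-x_{j'}$ only when these are the two sites of one pair. That happens only if $\xi(i)<0<\xi(i+1)$, which is also the only case in which both pairs hold a dual particle. Outside this case $c$ is constant, and we are done. In this case a nonzero square has $\eta(i)<0<\eta(i+1)$, so each pair contributes $(1,0,0,q)$. The dual particles at $i+1$ and $1-i$ move to $i$ and $-i$, so $c$ increases by $1$. The square is therefore a multiple of $(1,0,0,q\cdot q\cdot q^{-1})$.

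Now let $\alpha=\alpha_0$, so that the sites $0$ and $1$ are exchanged and $\eta(1),\xi(1)\geq0$. If $\xi(1)=0$, nothing in \eqref{D2} changes and the square is flat. If $\xi(1)>0$, then $D_{01}=D_{10}=0$ because $-\eta(1)<\xi(1)$. In passing from $D_{00}$ to $D_{11}$, the indicators are unchanged and one dual particle moves from $1$ to $0$. Its exponent in \eqref{D2} increases by $1$, and so do $b$ and $c$. Hence $D_{11}=QD_{00}$.
\end{proof}

By Lemma \ref{square}, this proves the theorem for finite $L$.

For $L=\infty$, build the processes on all the lattices from the same Poisson clocks, whose rates are bounded. Let $\rho\geq1$ be the rightmost site that holds a positive label of $\eta$ or a nonzero label of $\xi$, with $\rho=1$ if there is none. Almost surely, some bond to the right of the initial value of $\rho$ does not ring before time $t$. Once $L$ is beyond that bond, $D(\eta(t),\xi)$ and $D(\eta,\xi(t))$ take the same values on $\{1,\ldots,L\}$ as on the half--line.

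Moreover $0\leq D\leq K^{\rho}$ for a constant $K$ independent of $L$. When either configuration evolves, $\rho$ can increase only by one at a time, and only when bond $\rho$ rings. So its total increase up to time $t$ is dominated by a Poisson variable, uniformly in $L$. Both families of random variables are therefore uniformly integrable, and the duality passes to the limit. \qed

\subsection{Proof of Theorem \ref{CLASS}}

\subsubsection{Admissible sets give dualities}
In the next two lemmas we assume only (Z1) and (Z2). Note that (Z1) gives $F(w\eta,w\xi)=wF(\eta,\xi)$. It also implies the case $\ip{\eta}{\gamma}\ip{\xi}{\gamma}=0$ of (Z2), because $s_\gamma$ then fixes $\eta$ or $\xi$.

\begin{lemma}\label{opposite}
A square of $D_Z$ is either diagonal, or has four nonzero entries with $D_{00}=D_{11}$ and $D_{01}=D_{10}$.
\end{lemma}
\begin{proof}
By (Z1), opposite corners are both in $Z$ or both outside it. Passing to the opposite corner applies $s$ to the forbidden roots. This preserves their weights, and it preserves their signs except for $\pm\alpha$.

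If $(s\eta,\xi)\in Z$, then all four corners are in $Z$ by (Z2), and $\pm\alpha$ is forbidden at none of them. This gives the second alternative. Otherwise $D_{01}=D_{10}=0$, and either the square is zero or $(\eta,\xi)\in Z$. In the latter case $\ip{\xi}{\alpha}>0$ by (Z2), so $\alpha\in F(\eta,\xi)$ and $D_{11}=q_\alpha D_{00}$.
\end{proof}

\begin{lemma}\label{ideal}
Let $\Psi$ be a plane or all of $\Phi$, and let $\eta_0$ and $\xi$ be dominant for a positive system $\Psi^+$ of $\Psi$. Then
$$
Y=\{u\in W_\Psi:(u\eta_0,\xi)\in Z\}
$$
is empty or an ideal, and $F(u\eta_0,\xi)\cap\Psi=\{\gamma\in\Psi^+:s_\gamma u\notin Y\}$ for $u\in Y$.
\end{lemma}
\begin{proof}
Let $u\in Y$ and $\gamma\in\Psi^+$. If $s_\gamma u<u$, then $\ip{u\eta_0}{\gamma}\leq0\leq\ip{\xi}{\gamma}$, so $s_\gamma u\in Y$ by (Z2). If $s_\gamma u\notin Y$, then (Z2) forces $\ip{\xi}{\gamma}>0$, so $\gamma$ is forbidden. No root of $-\Psi^+$ is forbidden, since $\xi$ is dominant.
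\end{proof}

By (Z1), the count in (Z3) does not change when $\eta$ and $\xi$ move within their $W_\Psi$--orbits. So (Z3) says exactly that all the ideals $Y$ coming from planes are good.

\begin{lemma}\label{match}
Let $Z$ be admissible, let $\beta$ be a root, and suppose that $(\eta,\xi)$ and $(s_\beta\eta,\xi)$ both lie in $Z$. Then there is a bijection $F(\eta,\xi)\rightarrow F(s_\beta\eta,\xi)$ which sends each $\gamma$ to $\gamma$ or to $s_\beta\gamma$.
\end{lemma}
\begin{proof}
Neither set contains $\pm\beta$, and every other root lies in exactly one plane through $\beta$. So it suffices to construct the bijection inside one such plane $\Psi$. Choose $\Psi^+$ so that $\xi$ is dominant, and write $\eta=u\eta_0$ with $u\in W_\Psi$ and $\eta_0$ dominant for $\Psi^+$. Then $u$ and $s_\beta u$ lie in the good ideal $Y$ of Lemma \ref{ideal}. Let $\alpha_s,\alpha_t$ be the simple roots of $\Psi^+$.

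If $Y=W_\Psi$, both sets are empty. If $Y=\{e,s\}$, both equal $\Psi^+\setminus\{\alpha_s\}$. If $Y=\{e,s,t,st\}$, the forbidden roots in $\Psi$ are
$$
\Psi^+\setminus\{\alpha_s,\alpha_t\}\ \text{ at } e\text{ and }t,\qquad\Psi^+\setminus\{\alpha_s,s\alpha_t\}\ \text{ at }s\text{ and }st.
$$
If $\{u,s_\beta u\}$ is $\{e,t\}$ or $\{s,st\}$, take the identity map. Otherwise it is $\{e,s\}$ or $\{t,st\}$, so $s_\beta=s$. In that case exchange $\alpha_t$ with $s\alpha_t$ and fix the other roots.
\end{proof}

Now let $Z$ be admissible, and consider a square of $D_Z$ with four nonzero entries. Apply Lemma \ref{match} with the simple root $\beta=\alpha$. The bijection preserves weights and signs, so $D_{00}=D_{10}$. By Lemma \ref{opposite}, every square is then flat or diagonal. Thus $D_Z$ is a local duality for all $q,Q>0$.

\subsubsection{Every monomial duality arises in this way}
Let $D\neq0$ be a monomial duality and let $Z$ be its support. The second equation of \eqref{sq} reads
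$$
D_{11}+q_\alpha D_{01}=q_\alpha D_{00}+D_{01}.
$$
If $D_{01}=0$, the square is diagonal. Otherwise $D_{01}$ and $q_\alpha D_{01}$ are not proportional as functions of $(q,Q)$. Distinct monomials are linearly independent and all coefficients are nonnegative, so $D_{11}=D_{01}$ and $q_\alpha D_{00}=q_\alpha D_{01}$. Thus every square of $D$ is flat or diagonal.

It follows that $Z$ is invariant under the simple reflections, which gives (Z1). It also follows that (Z2) holds for simple roots. Every root is conjugate to a simple root, so (Z2) holds in general.

\begin{lemma}\label{const}
Let $I$ be a set of simple roots, with reflection group $W_I$. If $\xi$ is dominant or antidominant for $I$, then $D(\cdot,\xi)$ takes at most one nonzero value on each $W_I$--orbit.
\end{lemma}
\begin{proof}
Suppose that $\xi$ is dominant, that $D(\eta,\xi)\neq0$, and that $\ip{\eta}{\alpha}<0$ for some $\alpha\in I$. Then $D(\eta,\xi)$ is the entry $D_{10}$ of a square, which must be flat. So $D(s_\alpha\eta,\xi)=D(\eta,\xi)$. Steps of this kind lead from $\eta$ to the unique element of its orbit that is dominant for $I$. The antidominant case is the same, with $\ip{\eta}{\alpha}>0$ and the entry $D_{01}$.
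\end{proof}

The squares of $D$ and $D_Z$ vanish at the same corners. By Lemma \ref{opposite}, the ratio $D/D_Z$ on $Z$ is therefore unchanged when $W$ acts on both arguments. When $\xi=\mu$, all forbidden roots are positive, so $D_Z=1$ on $Z$, and $D$ is constant there by Lemma \ref{const}. Hence $D/D_Z$ is a single monomial.

It remains to prove (Z3). By (Z1), we may assume that $\Psi$ is spanned by a set $I$ of two simple roots. Let $\eta_0,\xi$ be dominant for $I$, and suppose that the set $Y$ of Lemma \ref{ideal} is nonempty. The longest element $w_I$ of $W_I$ makes every root of $\Psi^+$ negative, and preserves the signs of the roots outside $\Psi$. So for $u\in Y$,
\begin{equation}\label{regular}
\frac{D_Z(w_Iu\eta_0,w_I\xi)}{D_Z(u\eta_0,\xi)}=\prod_{\gamma\in\Psi^+,\ s_\gamma u\notin Y}q_\gamma .
\end{equation}
By Lemma \ref{const}, the left side does not depend on $u\in Y$. We check that this rules out the ideals which are not good.

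In a dihedral group, the elements $s_\gamma u$ are all the elements whose length has the opposite parity to $\ell(u)$. If $|Y|\geq3$ is odd, then $Y$ contains elements of both parities, in different numbers. The total degree of the right side of \eqref{regular} then depends on $u$, a contradiction. If $|W_\Psi|=8$ and $Y=[e,sts]$, the right side has a single factor at $u=s$ and at $u=t$. The corresponding reflections are $tst$ and $sts$, so one of these factors is $q$ and the other is $Q$. This is again a contradiction. Hence $Y$ is good, and part (a) is proved.

\subsubsection{Admissibility and smoothness}
If $Z$ is nonempty and satisfies (Z1) and (Z2), then by Lemma \ref{ideal}
$$
X=\{z\in W:(z\lambda,\mu)\in Z\}
$$
is an ideal with $W_\mu XW_\lambda=X$, and $Z=\{(u\lambda,v\mu):v^{-1}u\in X\}$. Conversely, any such ideal defines a set satisfying (Z1) and (Z2). Indeed, $\ip{\mu}{\gamma}>0>\ip{z\lambda}{\gamma}$ implies $\gamma>0$ and $z^{-1}\gamma<0$, so that $s_\gamma z<z$. In these terms, (Z3) says that for every plane $\Psi$ and every base point $z_0$, the set
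$$
Y=\{u\in W_\Psi:uz_0\in X\}
$$
is empty or good. By Section \ref{WEYL}, part (b) follows from the next proposition.

\begin{prop}
Condition (Z3) holds if and only if $X=[e,w]$ for a smooth $w$.
\end{prop}
\begin{proof}
Assume (Z3). Draw an arrow $z\rightarrow s_\beta z$ whenever both elements lie in $X$ and $s_\beta z>z$. Two distinct arrows leaving $z$ lie in a coset $W_\Psi z$, where $\Psi$ is the plane of their roots. The corresponding $Y$ is an interval, so both arrows extend to directed paths ending at its top element. By Newman's diamond lemma, all maximal directed paths from $e$ end at the same element $w$. Every element of $X$ lies on such a path, so $X=[e,w]$.

Fix any one of the relevant groups $G$. Put $E(z)=0$ for $z\notin X$, and for $z\in X$ put
$$
E(z)=\prod_{\beta\in F(z\lambda,\mu)}\beta=\prod_{\beta>0,\ s_\beta z\not\leq w}\beta .
$$
We claim that $E(z)\equiv E(s_\beta z)\pmod\beta$. If exactly one of $z,s_\beta z$ lies in $X$, then $\beta$ divides both values. If both do, the claim follows from Lemma \ref{match}, because $s_\beta\gamma\equiv\gamma\pmod\beta$. The same lemma shows that all $E(z)$ with $z\in X$ have the degree of $E(w)$, which is $|\Phi^+|-\ell(w)$.

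Suppose that $E\neq E_w$, and take $z$ maximal with $E(z)\neq E_w(z)$. By (S1), $z<w$. The difference $E(z)-E_w(z)$ is divisible by each of the $|\Phi^+|-\ell(z)$ positive roots $\beta$ with $s_\beta z>z$. This number exceeds its degree, a contradiction. So $E=E_w$, and $\cX_w$ is smooth by (S1).

Conversely, let $X=[e,w]$ with $w$ smooth, and let $Y$ be nonempty. By (S2), the union of the cells indexed by $Y$ in the flag variety of $M$ is open and closed in $\cX_w^S$, so it is smooth. It is also connected, being a union of Schubert varieties. Hence it is irreducible, which means that $Y=[e,u]$ for an element $u$ with a smooth Schubert variety. When $|W_\Psi|=8$, each simple root of $\Psi$ is short for one of $SO_{2L+1}$ and $Sp_{2L}$. So (S3) excludes both elements of length $3$, and $Y$ is good.
\end{proof}

\subsection{Proof of Theorem \ref{TWO}}
By Section \ref{SETUP}, it suffices to examine the weighted squares \eqref{wsq}.

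(a) Put $p_\gamma=\log(QR)$ for $\gamma=\pm e_x$, and $p_\gamma=\log q$ for the other roots. For $(\eta,\xi)\in Z$, define
$$
\kappa(\eta,\xi)=\sum_{\gamma\in F(\eta,\xi)}p_\gamma\,\gamma\in\mathbb{R}^L .
$$
Then $\kappa(w\eta,w\xi)=w\kappa(\eta,\xi)$. Write $\kappa_L$ and $\gamma_L$ for the last coordinates of $\kappa$ and $\gamma$.

\begin{lemma}\label{split}
There are odd functions $\phi,\psi:\mathbb{Z}\rightarrow\mathbb{R}$ such that $\kappa_L(\eta,\xi)=\phi(\eta(L))+\psi(\xi(L))$ on $Z$.
\end{lemma}
\begin{proof}
For $z$ in the ideal $X$ of $Z$, put $g(z)=\kappa(z\lambda,\mu)$. By Lemma \ref{match}, $g(s_\beta z)-g(z)\in\mathbb{R}\beta$ whenever $z,s_\beta z\in X$. The simple roots are linearly independent, so we can choose $\nu\in\mathbb{R}^L$ such that
$$
s_\alpha\nu-\nu=g(s_\alpha)-g(e)\quad\text{for every simple $\alpha$ with $s_\alpha\in X$}.
$$
Put $\nu'=g(e)-\nu$ and $h(z)=g(z)-z\nu-\nu'$. Then $h(z)=0$ when $\ell(z)\leq1$, and $h(s_\beta z)-h(z)\in\mathbb{R}\beta$. If $z\in X$ has $\ell(z)\geq2$, there are distinct positive roots $\beta,\beta'$ with $s_\beta z<z$ and $s_{\beta'}z<z$. By induction on the length, $h(z)\in\mathbb{R}\beta\cap\mathbb{R}\beta'=0$. Therefore $\kappa(u\lambda,v\mu)=u\nu+v\nu'$ on $Z$.

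If a simple reflection $s_\alpha$ fixes $\lambda$, then $s_\alpha\in X$ and $g(s_\alpha)=g(e)$, so it fixes $\nu$. If it fixes $\mu$, then $s_\alpha\in X$ and $g(s_\alpha)=s_\alpha g(e)$, so it fixes $\nu'$. Hence $u\lambda\mapsto u\nu$ and $v\mu\mapsto v\nu'$ are well--defined equivariant maps on $\Omega$ and $\Omega'$. Two configurations in one orbit with the same label at $L$ differ by an element of $W$ that fixes $e_L$. So the last coordinate of each map depends only on that label. Equivariance under $\sigma$ shows that this dependence is odd.
\end{proof}

Set $\theta_k=e^{\phi(k)}$ and $\theta'_k=e^{\psi(k)}$. Let $\eta(L)=-k\leq0$ and $\xi(L)=-l\leq0$. If $(\eta,\xi)\notin Z$, the square is zero by (Z1) and (Z2), so assume $(\eta,\xi)\in Z$. The reflection $\sigma$ fixes the roots with $\gamma_L=0$. It turns those with $\gamma_L=1$ from positive to negative, and those with $\gamma_L=-1$ from negative to positive. Therefore
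\begin{equation}\label{ratio}
D_{11}=D_{00}\prod_{\gamma\in F(\eta,\xi)}q_\gamma^{\gamma_L}.
\end{equation}

Suppose first that $(\sigma\eta,\xi)\notin Z$. Then $D_{01}=D_{10}=0$ and $-e_L\in F(\eta,\xi)$. The product in \eqref{ratio} equals $Re^{\kappa_L(\eta,\xi)}=R/(\theta_k\theta'_l)$, so the weighted square is a multiple of $(1,0,0,R)$.

Now suppose that $(\sigma\eta,\xi)\in Z$. Then all four corners lie in $Z$, and $\pm e_L$ is forbidden at none of them. So \eqref{ratio} gives $\theta_k\theta_l'D_{11}=D_{00}$. For $\xi'\in\{\xi,\sigma\xi\}$, apply Lemma \ref{match} with $\beta=e_L$, and let $H$ be the set of roots of $F(\eta,\xi')$ that the bijection moves. All of them have $q_\gamma=q$, and
$$
\log\frac{D_Z(\sigma\eta,\xi')}{D_Z(\eta,\xi')}=\sum_{\gamma\in H}p_\gamma\gamma_L=\frac{\kappa_L(\eta,\xi')-\kappa_L(\sigma\eta,\xi')}{2}=-\phi(k).
$$
Thus $\theta_kD_{10}=D_{00}$ and $\theta_kD_{11}=D_{01}$. The weighted square is then a multiple of $(1,1,1,1)$.

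(b) Again let $\eta(L)=-k\leq0$ and $\xi(L)=-l\leq0$, and use \eqref{D}. Replacing $\eta$ by $\sigma\eta$ multiplies the factor of a dual particle strictly between $1-L$ and $L$ by $q^{-1}$ if its label is at most $k$, and by $1$ otherwise.

If $l=0$, this gives $D_{10}=D_{11}=q^{-d_k}D_{00}$ and $D_{01}=D_{00}$. So the weighted square is a multiple of $(1,1,1,1)$.

If $l>0$, then $D_{01}=D_{10}=0$, and the square is zero unless $k\geq l$. In passing from $D_{00}$ to $D_{11}$, one dual particle moves from $1-L$ to $L$. Its exponent changes from $(L-1)-(n_l-1)$ to $-L$. The other dual particles contribute $q^{-(d_k-1)}$, while $b$ decreases by $1$ and $c$ decreases by $d$. Hence
$$
D_{11}=Q^{-1}q^{\,d+n_l+1-2L-d_k}D_{00}=\frac{R}{\theta_k\theta'_l}D_{00},
$$
and the weighted square is a multiple of $(1,0,0,R)$. \qed

\subsection{Proof of Theorem \ref{BRAID}}
We follow the stochastic fusion method of \cite{KSF}. Let $L<\infty$. Let $\Lambda$ be the stochastic matrix that orders the labels of each site at random, and let $\Pi$ be the matrix that forgets the order. The move at bond $x$ has transition matrix $K_x=\Lambda\Sigma_x\Pi$, and the generator is $\sum_xv_x(K_x-I)$. Let $K_L^\theta$ be obtained from $K_L$ by using $I+\cL_{mL}^\theta$ in place of $T_{mL}$. This multiplies each transition by $\prod_k\theta_k^{\Delta J_k}$, where $\Delta J_k$ is the change in $J_k$.

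\begin{prop}\label{fuse}
Let $D$ be a local duality of the open ASEP on the $mL$ slots, and put $\widehat D=\Lambda D\Lambda^T$. Then $K_x\widehat D=\widehat DK_x^T$ for $0\leq x<L$. If $D$ also satisfies \eqref{right} at bond $mL$, then $K_L^\theta\widehat D=\widehat D(K_L^{\theta'})^T$.
\end{prop}
\begin{proof}
We first show that $\Sigma_x$ is unchanged when its factors are written in reverse order. The factors are $T_{mx+l-j}$, in lexicographic order of $(j,l)$. Here $0\leq j,l\leq m-1$, with the restriction $j\leq l$ when $x=0$. If two pairs $(j,l)$ are incomparable in the product order, the indices of their factors differ by at least $2$, so the factors commute. Hence every linear extension of the product order gives the same matrix. The map $(j,l)\mapsto(m-1-l,m-1-j)$ reverses this order and preserves $l-j$, which proves the claim. Since $T_iD=DT_i^T$ for each factor, it follows that $\Sigma_xD=D\Sigma_x^T$.

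Let $\cL_{\mathrm{in}}$ be the sum of the $\cL_i$ over the bonds that lie inside a site. The weights $q^{-\mathrm{inv}}$ are reversible for it, so $P=\Pi\Lambda$ is the limit of $e^{t\cL_{\mathrm{in}}}$ as $t\rightarrow\infty$. Therefore $PD=DP^T$. Also $\Lambda P=\Lambda$, and so
$$
K_x\widehat D=\Lambda\Sigma_xDP^T\Lambda^T=\Lambda\Sigma_xD\Lambda^T=\Lambda D\Sigma_x^T\Lambda^T=\Lambda DP^T\Sigma_x^T\Lambda^T=\widehat DK_x^T .
$$
The same argument applies to $x=L$, with \eqref{right} used for the factors $T_{mL}$.
\end{proof}

The function \eqref{D} satisfies both hypotheses, by Lemma \ref{explicit} and the proof of Theorem \ref{TWO}(b). It remains to compute its average.

\begin{prop}
For the function \eqref{D}, we have $\widehat D=D^{(m)}$.
\end{prop}
\begin{proof}
Since $\Lambda D=\Lambda PD=\Lambda DP^T=\widehat D\,\Pi^T$, we have
$$
\widehat D(\eta,\xi)=\sum_{\eta'}\Lambda(\eta,\eta')D(\eta',\xi')
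$$
for any ordering $\xi'$ of $\xi$. Take $\xi'$ weakly increasing within each site. Then the dual particles occupy the rightmost slots of each unfolded site, in increasing order.

Suppose that $D(\eta',\xi')\neq0$, and consider a dual particle with label $k$ in slot $i$ of the unfolded site $x$. The slots $i+1,\ldots,mx$ hold dual particles with labels $\geq k$, so $\eta'\geq k$ there as well. Hence $-i-N_i^k(\eta')=-mx-N_x^k(\eta)$.

Clearly $b(\xi')=b(\xi)$. For dual particles in slots $i,i'$ of the sites $x,x'$, we have $i+i'\leq0$ if $x+x'\leq0$, and $i+i'>0$ if $x+x'\geq2$. If $x+x'=1$, then the slot $1-i'$ lies in the site $x$ and holds a negative label of $\xi'$. It is therefore to the left of $i$, so $i+i'>0$. Thus $c(\xi')=c(\xi)$.

So every nonzero value of $D(\eta',\xi')$ equals the part of \eqref{Dm} in front of the fraction. We must show that the fraction is the probability of a nonzero value. The sites are ordered independently, so consider one site $x\geq 1$. The sum of $q^{-\mathrm{inv}}$ over its orderings is a multinomial coefficient in base $q^{-1}$. Consequently the last label equals $j$ with probability $q^{-\eta_x^{>j}}\{\eta_x^j\}/\{m\}$, and it is at least $k$ with probability $\{\eta_x^{\geq k}\}/\{m\}$. In the same way, the first label is at most $-k$ with probability $\{\eta_{1-x}^{\geq k}\}/\{m\}$. Given either of these labels, the other $m-1$ are again ordered with weight $q^{-\mathrm{inv}}$.

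Reveal $\eta'$ at the positive labels of $\xi'$ from right to left, and then at the negative labels from left to right. When we reach the labels $k>0$ of $\xi'$, exactly $\xi_x^{>k}$ labels $\geq k$ of $\eta$ have been used. These steps therefore have numerator $\{\eta_x^{\geq k}-\xi_x^{>k}\}_{\xi_x^k}$. The labels $-k$ give the same expression with $1-x$ in place of $x$. The denominators are $\{m\},\{m-1\},\ldots$, one for each of the $m-\xi_x^0$ nonzero labels of $\xi'$. The product over $x$ is the fraction in \eqref{Dm}.
\end{proof}

This proves Theorem \ref{BRAID} for finite $L$. The passage to $L=\infty$ in the proof of Theorem \ref{OPEN} applies without change, since $D^{(m)}\leq K^\rho$ and a move carries labels only to neighboring sites. \qed

\section{Appendix}
\subsection{Example}
Let $m=2$ and $L=1$, so that $\Sigma_0=T_0T_1T_0$. Let $\eta$ range over the multisets $\{1,1\},\{-1,1\},\{-1,-1\}$, and let $\xi$ range over $\{0,1\},\{-1,0\}$. The boundary move acts on these two sets by
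$$
K=\begin{pmatrix}0&0&1\\0&Q&1-Q\\qQ^2&(1+q)Q(1-Q)&(1-q)Q+(1-Q)^2\end{pmatrix},\qquad
K'=\begin{pmatrix}0&1\\qQ&1-qQ\end{pmatrix}.
$$
Formula \eqref{Dm} and a direct multiplication give
$$
D^{(2)}=q^{-2}\begin{pmatrix}1&0\\[2pt] \frac{q}{1+q}&\frac{qQ}{1+q}\\[2pt] 0&qQ\end{pmatrix},\qquad
KD^{(2)}=\frac{Q}{q}\begin{pmatrix}0&1\\[2pt] \frac{1}{1+q}&\frac{1+q-qQ}{1+q}\\[2pt] 1&1-qQ\end{pmatrix}=D^{(2)}(K')^T .
$$

\end{document}
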